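\documentclass{amsart}
\usepackage{amssymb, amsfonts, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Lo}{{\mathcal L}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\ld}{\backslash}

\title{Minimal isotopically universal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety of quasigroups is isotopically universal if it contains an isotope
of every quasigroup. We answer two questions of Kepka and N\v{e}mec: the variety
of loops is minimal with this property, but there are infinitely many other
minimal varieties. One of them contains all idempotent quasigroups and, hence,
is not even term equivalent to the variety of loops. Its construction combines
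associator identities with estimates for the number of Latin squares.
\end{abstract}

\maketitle

\section{Introduction.}

Let $Q$ be a quasigroup and let $a,b\in Q$. Then the product
$$x\circ y=(x/b)(a\ld y)$$
makes $Q$ into a loop with the unit $ab$ \cite[Chapter~III]{Bruck}. Thus every
quasigroup is isotopic to a loop, and questions about Latin squares or 3-nets
can always be translated into questions about loops.

One may ask how far this choice of coordinates is forced. Call a variety of
quasigroups {\em isotopically universal} if every quasigroup is isotopic to one
of its members. Kepka and N\v{e}mec noted in \cite{KN} that the quasigroups with
$xx=yy$ have this property. At the conference Loops~'03 they posed the
following two questions \cite{Problems}.
\begin{itemize}
\item Is the variety of loops a minimal isotopically universal variety?
\item Does every isotopically universal variety contain the variety of loops
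or one of its parastrophes?
\end{itemize}
The varieties that contain {\em all} isotopes of their members are a classical
subject, see \cite{Falconer}, but we know of no previous answer to these
questions.

We shall see that the first answer is positive and the second is negative. Both
follow from short arguments, which produce an infinite family of minimal
varieties. The members of this family, however, are term equivalent to the
variety of loops, so they leave open the possibility that loops are the only
minimal choice up to a change of the basic operations. Most of the paper is
devoted to ruling this out.

The difficulty is to pass from a universal variety to a minimal one: an infinite
quasigroup may have an isotope in each member of a descending chain of
varieties for no evident common reason. We exhibit a universal variety in which
every universal subvariety must contain all idempotent quasigroups. This is
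proved by counting finite Latin squares, and it takes care of all infinite
quasigroups at once.

\section{Isotopically universal varieties.}

Quasigroups are non-empty and are regarded as algebras with the three operations
$\cdot$, $\ld$ and $/$. A {\em triple} of $Q$ is an element of $Q^3$ of the form
$(x,y,xy)$; it is determined by any two of its coordinates. A quasigroup
$(Q',*)$ is an {\em isotope} of $Q$ if there are bijections
$\alpha,\beta,\gamma:Q\to Q'$ with
\begin{equation}\label{iso}
\alpha(x)*\beta(y)=\gamma(xy).
\end{equation}
The {\em parastrophes} of a quasigroup, or of a variety, are obtained by
permuting the coordinates of all triples. We abbreviate ``isotopically
universal'' to ``universal''. Parastrophes of a universal variety are universal.

Let $(L,\circ)$ be a loop. Define the permutation $J$ of $L$ by $x\circ J(x)=1$.
Both $J$ and $J^{-1}$ are given by loop terms. For $m\in\Z$ let $L^{(m)}$ be
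the isotope of $L$ with the product
\[xy=J^m(x)\circ y.\]
The loop can be recovered from $L^{(m)}$ by means of terms:
\begin{equation}\label{recover}
1=x/x,\qquad x\circ y=(x/1)y.
\end{equation}
Conversely, in any quasigroup with $x/x=y/y$ the formulae (\ref{recover}) define
a loop, and $xy=(x1)\circ y$. It follows that the quasigroups $L^{(m)}$ form a
variety $\Lo_m$, defined by the identities $x/x=y/y$ and $x1=J^m(x)$. This
variety is universal. For $m=0$ it is the variety of loops.

Our second example is of a different nature. Write $N(Q)$ for the set of all
$x\in Q$ with $xx\neq x$, and $\I$ for the variety of idempotent quasigroups.

\begin{defn}
The class $\K$ consists of the quasigroups $Q$ such that $xy\notin N(Q)$
whenever $x,y\in N(Q)$. The variety generated by $\K$ is denoted by $\V$.
\end{defn}

Clearly, $\I\subset\K$. The next lemma shows that $\V$ is universal. Its first
part is the usual transfinite construction of a transversal; for groups see
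\cite{Bateman}.

\begin{lem}\label{transversal}
Every infinite quasigroup has an isotope in $\I$. Every finite quasigroup has an
isotope in $\K$.
\end{lem}

\begin{proof}
Say that two triples are {\em disjoint} if they differ in each of the three
coordinates. A {\em line} is the set of all triples with a given value of a
given coordinate.

If $Q$ has infinite cardinality $\kappa$, list its lines in the order type
$\kappa$. Whenever the current line contains none of the triples chosen so far,
choose in it a triple disjoint from all of them. This can be done: fewer than
$\kappa$ triples have been chosen, and each excludes at most two of the $\kappa$
triples of the line. In the end each line contains exactly one chosen triple.
Let $\alpha$, $\beta$ and $\gamma$ send an element to the chosen triple in which
it is the first, the second and the third coordinate, respectively. The isotope
(\ref{iso}) is then idempotent.

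If $Q$ is finite, take a maximal family of pairwise disjoint triples
$(x_i,y_i,z_i)$, $1\leq i\leq r$. Choose bijections from $Q$ to
$Q'=\{1,\ldots,|Q|\}$ such that $\alpha(x_i)=\beta(y_i)=\gamma(z_i)=i$. In the
isotope (\ref{iso}) the elements $1,\ldots,r$ are idempotent. By maximality,
$a$, $b$ and $a*b$ cannot all exceed $r$, so that $Q'\in\K$.
\end{proof}

\section{The main theorem.}

A universal variety is {\em minimal} if none of its proper subvarieties is
universal.

\begin{thm}\label{main}
{\rm (a)} The varieties $\Lo_m$, $m\in\Z$, are pairwise distinct minimal
universal varieties.

{\rm (b)} Every universal subvariety of $\V$ contains $\I$, and at least one of
these subvarieties is minimal.
\end{thm}

The case $m=0$ of (a) answers the first question of Kepka and N\v{e}mec. A
minimal universal variety can contain a parastrophe of the variety of loops only
by being equal to it. Hence, all but finitely many of the $\Lo_m$ are
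counterexamples to the second question.

To explain the meaning of (b), say that a variety {\em has a constant} if it
satisfies $c(x)=c(y)$ for some term $c$ in one variable. This is the case
whenever a loop structure on its members can be defined by terms; in
particular, for every variety which is term equivalent to the variety of loops.
On the other hand, a term in one variable acts as the identity map on each
idempotent quasigroup, and there is such a quasigroup of order 3. So (b) has the
following consequence.

\begin{thm}\label{main2}
There exists a minimal universal variety without a constant. It has no universal
subvariety which is term equivalent to the variety of loops.
\end{thm}

\section{Minimality of the variety of loops.}

Here we prove Theorem~\ref{main}(a). Recall that a loop isotopic to a
quasigroup $M$ is isomorphic to $M$ with the product $(x/b)(a\ld y)$ for some
$a,b\in M$ \cite[Chapter~III]{Bruck}.

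\begin{lem}\label{loops}
A universal variety that consists of loops contains all loops.
\end{lem}

\begin{proof}
Given a loop $L$, let $M$ be the loop of all sequences $(x_1,x_2,\ldots)$ in $L$
with only finitely many $x_i\neq 1$. The variety contains $M$ with the product
$(x/b)(a\ld y)$ for some $a,b\in M$. There is an index $i$ with $a_i=b_i=1$, and
the projection to the $i$th coordinate is a homomorphism of this isotope
onto $L$.
\end{proof}

If $\U$ is a universal subvariety of $\Lo_m$, the loops $L$ with $L^{(m)}\in\U$
form a variety. It is universal since $L$ is isotopic to $L^{(m)}$. By
Lemma~\ref{loops} we have $\U=\Lo_m$.

If $\Lo_m=\Lo_{m'}$, then (\ref{recover}) shows that $J^m=J^{m'}$ in every loop.
It remains to find a loop in which $J$ has infinite order. Take the ideal
generated by $T$ in ${\bf Q}[T]/(T^4)$, with the product
\[x\circ y=x+y+x^2y.\]
This is a loop with the unit $0$, since the equation $x\circ y=z$ can be solved
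uniquely for either factor, one power of $T$ at a time. We have $J(x)=-x+x^3$ and
$J^{2r}(x)=x-2rx^3$. Thus $J^{2r}(T)\neq T$ for $r\neq 0$, as required.

\section{Associators and idempotents.}

The class $\K$ is defined by a disjunction: one of the elements $x$, $y$, $xy$
is idempotent. The associator of a loop is trivial as soon as one of its
arguments is trivial, and this allows us to convert the disjunction into
identities. Such conversions are familiar in universal algebra; compare
\cite{Baker}.

Write $\lambda_a$ for the left translation $x\mapsto ax$ of a quasigroup $Q$.
Let $G(Q)$ be the group generated by the permutations
$\lambda_a\lambda_b^{-1}$ with $a,b\in Q$. Under the isotopy (\ref{iso}) this
group is conjugated by $\gamma$.

\begin{lem}\label{assoc}
Assume that $Q\in\V$ has at least three elements and that $G(Q)$ is
$2$-transitive. Then $Q\in\K$.
\end{lem}

\begin{proof}
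For an element $u$ of any quasigroup consider the loop
$x\circ y=(x/u)(u\ld y)$ with the unit $1=uu$. Its left division
$x\ld_\circ z=u((x/u)\ld z)$ is a quasigroup term in $x$, $z$ and $u$. Set
\[\delta(x)=x\ld_\circ(xx),\qquad
(a,b,c)=(a\circ(b\circ c))\ld_\circ((a\circ b)\circ c).\]
Then $\delta(x)=1$ if and only if $x$ is idempotent, and $(a,b,c)=1$ if one of
$a,b,c$ is equal to $1$.

Let $g$ be a formal product of factors $\lambda_v\lambda_w^{-1}$, where the
subscripts are new variables, and put $\hat g(x)=g(1)\ld_\circ g(x)$. Whatever
the values of the variables, $\hat g(1)=1$; if it happens that $g(1)=1$, then
$\hat g=g$. For any three such products the identity
\begin{equation}\label{law}
\bigl(\hat g_1(\delta(x)),\,\hat g_2(\delta(y)),\,\hat g_3(\delta(xy))\bigr)=1
\end{equation}
holds in $\K$ and, hence, in $\V$.

Now fix $u\in Q$. The left translations of $(Q,\circ)$ are the permutations
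$\lambda_{x/u}\lambda_u^{-1}$, and they generate $G(Q)$. If $\circ$ were
associative, $G(Q)$ would act regularly, which is impossible for a 2-transitive
group on three or more points. So there are $a,b,c$ with $(a,b,c)\neq 1$; none
of them is equal to $1$. Suppose that $x$, $y$ and $xy$ all lie in $N(Q)$. By
2-transitivity, there are $g_1,g_2,g_3\in G(Q)$ which fix $1$ and send
$\delta(x)$, $\delta(y)$ and $\delta(xy)$ to $a$, $b$ and $c$, respectively.
This contradicts (\ref{law}).
\end{proof}

We shall apply this lemma to the quasigroups provided by the following result.

\begin{prop}\label{generic}
Let $s=t$ be an identity which fails in some idempotent quasigroup. For all
sufficiently large $n$ there is a quasigroup $Q$ of order $n$ such that $G(Q)$ is
the full symmetric group and no isotope of $Q$ belonging to $\K$ satisfies $s=t$.
\end{prop}

We postpone its proof and first deduce Theorem~\ref{main}(b).

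Let $\U\subset\V$ be a universal variety. If $\U$ does not contain $\I$, it
satisfies an identity $s=t$ which fails in $\I$. Take $Q$ as in
Proposition~\ref{generic}, with $n\geq 3$, and let $Q'\in\U$ be an isotope of
$Q$. The group $G(Q')$ is symmetric, so $Q'\in\K$ by Lemma~\ref{assoc}. Since
$Q'$ satisfies $s=t$, we have a contradiction. Therefore, $\I\subset\U$.

Now consider a non-empty chain of universal subvarieties of $\V$. Its
intersection contains $\I$ and so, by Lemma~\ref{transversal}, an isotope of
every infinite quasigroup. A finite quasigroup has only finitely many isotopes
up to isomorphism. Each variety of the chain contains a non-empty set of them,
and these sets are nested, so one isotope lies in the intersection. Thus the
intersection is universal. By Zorn's lemma, $\V$ contains a minimal universal
variety.

\section{Proof of Proposition~\ref{generic}.}

Let $n$ be large and let $\Lambda$ be the set of all quasigroup structures on
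$\Z/n$ with
\[\lambda_0(y)=y,\qquad \lambda_1(y)=y+1,\qquad \lambda_2(y)=\tau(y)+3,\]
where $\tau$ is the transposition of $0$ and $1$. For $n\geq 5$ these three
rows form a Latin rectangle. For each $Q\in\Lambda$ the group $G(Q)$ contains the
cycle $\lambda_1$ and the transposition $\tau$, so it is the symmetric group. We
shall prove that a uniformly random element of $\Lambda$ has the remaining
property with probability tending to $1$.

Set $w_j=(j!)^{1/j}$. This sequence is increasing, and
\begin{equation}\label{stirling}
j/e\leq w_j\leq (j/e)(ej)^{1/j}.
\end{equation}
We need two theorems on the permanent of an $n\times n$ matrix of zeros and ones.
If its row sums are at most $r_1,\ldots,r_n$, where $r_i\geq 1$, the permanent is
at most $w_{r_1}\cdots w_{r_n}$ \cite{Bregman}. If all its row and column sums
are equal to $j$, the permanent is at least $n!\,(j/n)^n\geq(j/e)^n$
\cite{Egorychev, Falikman}.

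Fill a Latin square row by row, in any fixed order. When $j$ rows remain empty,
each column lacks $j$ symbols and each symbol is missing from $j$ columns. The
number of choices for the next row is a permanent, and lies between $(j/e)^n$
and $w_j^n$. In particular, $|\Lambda|\geq\prod_{j=1}^{n-3}(j/e)^n$, and
(\ref{stirling}) gives
\[E:=\frac{1}{|\Lambda|}\prod_{j=1}^n w_j^n\leq\exp(O(n\log^2 n)).\]
If we count only those squares in which a given cell of this row is restricted
to a set of $r\leq j$ symbols, the corresponding factor $w_j$ in the upper bound
may be replaced by $w_r$.

The following estimates are standard consequences of this method; closely
related ones were used by Kwan and Sudakov \cite{KS}. We include the proofs
since our squares have three prescribed rows.

\begin{lem}\label{count}
Let $Q$ be a uniformly random element of $\Lambda$.

{\rm (a)} The probability that $m$ given distinct elements of $(\Z/n)^3$ are all
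triples of $Q$ is at most $E\,(8/n)^m$.

{\rm (b)} With probability tending to $1$, for all subsets $A,B,C$ with at
least $n^{3/4}$ elements each, $Q$ has a triple in $A\times B\times C$.
\end{lem}

\begin{proof}
(a) We may assume that the given triples occupy distinct cells. Let $m_j$ be the
number of these cells in the row that is filled when $j$ rows remain, and order
the rows so that $m_1\leq\ldots\leq m_n$. The probability is at most
$E\prod_j w_j^{-m_j}$. By Chebyshev's sum inequality and (\ref{stirling}),
\[\sum_j m_j\log w_j\geq\frac{m}{n}\sum_j\log w_j
\geq\frac{m}{n}\log\frac{n!}{e^n}\geq m\log\frac{n}{e^2},\]
and $e^2<8$.

(b) It is enough to consider sets of size $h=\lceil n^{3/4}\rceil$. Fill first
$\lfloor h/2\rfloor$ of the rows indexed by $A$; for them $j>n-h/2$. If there is
no triple in $A\times B\times C$, then $h$ cells of each of these rows are
restricted to $n-h$ symbols. By (\ref{stirling}),
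\[\frac{w_{n-h}}{w_j}\leq\Bigl(1-\frac{h}{2n}\Bigr)(en)^{2/n}.\]
The probability of this event is, therefore, at most
\[E\,(en)^{2n}\exp\Bigl(-\frac{h^2\lfloor h/2\rfloor}{2n}\Bigr)
\leq\exp\bigl(-(1/4-o(1))\,n^{5/4}\bigr).\]
There are at most $8^n$ choices of $A$, $B$ and $C$.
\end{proof}

Suppose that $Q$ has the property in (b) and that its isotope $Q'$, given by
(\ref{iso}), lies in $\K$. The preimages of $N(Q')$ under $\alpha$, $\beta$ and
$\gamma$ span a box without triples. Hence,
\begin{equation}\label{few}
|N(Q')|\leq n^{3/4}.
\end{equation}
There are only $(n!)^3=\exp(O(n\log n))$ triples of permutations of $\Z/n$, so
Proposition~\ref{generic} follows from the next lemma.

\begin{lem}\label{record}
Fix permutations $\alpha,\beta,\gamma$ of $\Z/n$, and let $Q'$ be the
corresponding isotope of a random $Q\in\Lambda$. The probability that $Q'$
satisfies both {\rm (\ref{few})} and the identity $s=t$ is at most
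$\exp(-n^{3/2})$, once $n$ exceeds a bound depending only on $s$ and $t$.
\end{lem}

\begin{proof}
We first replace the identity by a finite configuration of triples. Start with
symbols $b_1,\ldots,b_k$, one for each variable, and with the triples
$(b_i,b_i,b_i)$. A triple $(u,v,w)$ is read as the three rules $uv=w$,
$u\ld w=v$ and $w/v=u$. Evaluate the subterms of $s$ and $t$ in the order of
increasing length. Each step asks for the result of one of the three operations
applied to some $b_p$ and $b_q$. If an existing triple gives the result, use it.
Otherwise $p\neq q$; introduce the next symbol $b_i$ as the result, and add its
{\em defining triple} together with $(b_i,b_i,b_i)$. Let $b_1,\ldots,b_\ell$ be
all the symbols obtained.

In any quasigroup, elements $x_1,\ldots,x_k$ determine $x_{k+1},\ldots,x_\ell$
through the defining triples. If all the $x_i$ are idempotent, every triple of
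the configuration is respected, so the values of $s$ and $t$ are those $x_i$
which correspond to their symbols. These two symbols are different, because
$s=t$ fails in some idempotent quasigroup. Consequently,
\begin{equation}\label{obstruction}
\text{if $s=t$ holds, then $x_1,\ldots,x_\ell$ are never distinct idempotents.}
\end{equation}

Now assume that $Q'$ satisfies (\ref{few}) and $s=t$. We reveal some of its
triples in $R=\lfloor n^{3/2}\rfloor$ rounds, at most $\ell$ triples in each.
Let $P$ be the set of triples revealed before the current round. Call an element
{\em heavy} if it occurs in at least $n^{3/4}$ triples of $P$; there are at most
$3\ell n^{3/4}$ such elements. During the round we construct elements
$x_1,x_2,\ldots$ of $Q'$. At the $i$th step an element is called {\em bad} if
\begin{itemize}
\item it is heavy or belongs to $N(Q')$; or
\item it is equal to some $x_j$ with $j<i$; or
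\item it occurs in a triple of $P$ together with some $x_j$ with $j<i$.
\end{itemize}
The round stops at the first bad $x_i$. Until then no $x_j$ is heavy, so the
number of bad elements at any step is at most
\[3\ell n^{3/4}+n^{3/4}+\ell+2\ell n^{3/4}\leq 7\ell n^{3/4}<n.\]
For $i\leq k$ let $x_i$ be the first element of $0,1,\ldots,n-1$ that is not
bad. For $i>k$ compute $x_i$ from $x_p$ and $x_q$ as prescribed by the defining
triple of $b_i$, and reveal the resulting triple of $Q'$. By
(\ref{obstruction}), the round stops at some step $i$ with $k<i\leq\ell$.

No triple is revealed twice. Indeed, the triple revealed at the $i$th step is
not in $P$, since the later of $x_p$ and $x_q$ was not bad. Nor was it revealed
earlier in the same round. Otherwise, as $x_1,\ldots,x_{i-1}$ are distinct, an
earlier defining triple would have $b_p$ and $b_q$ in the same positions, and
the symbol $b_i$ would not have been introduced.

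The whole process can be reconstructed from the following record: the set
$N(Q')$, the numbers of triples revealed in the successive rounds, and the
values $x_i$ with $i>k$ in each round. The first two items can be chosen in at
most $2^n\ell^R$ ways. Fix them, and let $m\leq\ell R$ be the total number of
triples. The last value in each round belongs to the set of bad elements, which
is determined by the preceding part of the record. So the values can be chosen in
at most $n^{m-R}(7\ell n^{3/4})^R$ ways.

A record that occurs prescribes $m$ distinct triples of $Q'$ and, hence, of $Q$.
By Lemma~\ref{count}(a) its probability is at most $E\,(8/n)^m$. Summing over
all records, we find that the probability in question is at most
\[2^n E\,\bigl(7\ell^2\,8^{\ell}\,n^{-1/4}\bigr)^R
\leq\exp\bigl(-(1/4-o(1))\,n^{3/2}\log n\bigr).\qedhere\]
\end{proof}

\section{Miscellaneous remarks.}

\subsection*{1.}
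The variety $\Lo_{-1}$ consists of the quasigroups with a left unit which satisfy
$xx=yy$; it is a parastrophe of the variety of loops. Twisting a loop by powers
of $J$ is also the basis of the theory of isostrophy, whose relation to term
equivalence is studied in \cite{DS}.

\subsection*{2.}
In a member of $\K$ every square is idempotent, so $\V$ satisfies
$(xx)(xx)=xx$. Every loop in $\V$, therefore, satisfies $xx=1$. Thus $\V$
contains an isotope of each quasigroup without containing even the cyclic group
of order 3.

\subsection*{3.}
The proof of the inclusion $\I\subset\U$ used only finite quasigroups. Together
with Lemma~\ref{transversal}, this shows that a subvariety of $\V$ is universal
as soon as it contains an isotope of every finite quasigroup. The variety $\I$
itself is not universal, since there is no idempotent quasigroup of order 2.

\subsection*{4.}
The minimal variety of Theorem~\ref{main2} is obtained from Zorn's lemma. We do
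not know whether it can be chosen to be finitely based, or whether there are
uncountably many minimal universal varieties.

\end{document}
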